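\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,graphicx}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\linpar}{\mathbin{\rotatebox[origin=c]{180}{$\&$}}}
\newcommand{\bang}{\mathord!}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sem}[1]{[\![#1]\!]}
\DeclareMathOperator{\supp}{supp}

\title{A Short Semantic Proof of Confluence of the\\
Categorical Reduction System for Linear Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hasegawa's theorem that normal forms of the rewriting calculus on the free linear category are almost equal whenever the linear normal functor model identifies them. Confluence up to the attachment of units follows. The proof looks only at which matrix entries are non-zero, and it replaces the number theory of the original argument by a division with remainder.
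\end{abstract}

\section{Introduction}

A type system tells us how to compute, whereas its categorical semantics normally records only which terms are equal. For linear logic, the computation can be kept. Hasegawa oriented twenty-three of the diagrams defining the free classical linear category, and obtained a weakly terminating rewriting system modulo the other diagrams \cite{has20}. In a second paper he proved that the system is almost confluent \cite{has21}: a morphism has only one normal form if we disregard how the units are attached. This follows from the main theorem of that paper, according to which normal forms with the same interpretation in the linear normal functor model are almost equal. Our subject is a simpler proof of this theorem.

The model interprets morphisms by matrices. The original proof computes their entries by an enumeration process on graphs. It singles out certain positions, the $p$-echo instances, and characterizes them by five conditions, one of which says that the entry does not vanish modulo a large prime $p$. The characterization rests on Fermat's little theorem and on an estimate of the residues.

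The corresponding question for proof-nets has a longer history. Tortora de Falco conjectured that the relational model separates the normal proof-nets of multiplicative exponential linear logic \cite{tort}. The conjecture was proved under connectedness assumptions in \cite{cato,gptf}, and in general by de~Carvalho \cite{carv16,carv18}. He replaces each box by a number of copies that is a power of a large integer $k$, never using the same power twice. An algorithm then rebuilds the boxes level by level from digits in base $k$, and its verification is long.

We need neither the values of the entries nor a rebuilding algorithm. We turn a normal form into a tree with boxes, called a net. The non-zero entries describe the trees obtained by opening the boxes one at a time, where to open a box is to replace its content by some number of copies. Two observations finish the proof. First, a single opening can be cancelled if the number of copies exceeds the size of the net (Lem.~\ref{cancel}). Second, if two nets yield the same trees, then some tree is reached from both with the same rapidly increasing sequence of numbers (Lem.~\ref{sort}). To find it, we take a smallest tree in which no number is repeated. The openings are then cancelled from the last to the first.

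\medskip\noindent
Remark: The closest work is de~Carvalho's. The use of pairwise distinct numbers of copies, and the idea of finding the content of a box by counting connected components, are his. Once graphs are turned into nets, the statement that we prove is essentially the typed, cut-free case of his theorem. His results go further, since they cover cuts and untyped nets and show that two points of the model suffice. Our contribution is the minimal choice in Lem.~\ref{sort}, which puts two nets in step and so reduces the problem to a single box. We use no result of \cite{carv16,carv18} and no lemma of \cite{has21}. From the latter we take the calculus, the model and the graphs, which \S\ref{rewriting}--\ref{graphics} recall. The routine passage from graphs to nets is carried out in \S\ref{experiments}--\ref{nets}, and the argument proper is in \S\ref{confluence}.

\section{Rewriting system for the linear category}\label{rewriting}

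Types are generated from atomic types by $\one$, $\bot$, $\otimes$, $\linpar$, $(-)^*$ and $\bang$. Morphisms are generated by composition, $\otimes$, $\linpar$ and $\bang$ from the identities, the structural isomorphisms of the two symmetric monoidal structures, and
\[
\begin{array}{lll}
\partial:A\otimes(B\linpar C)\to(A\otimes B)\linpar C,\quad &
\tau:\one\to A\linpar A^*,\quad & \gamma:A^*\otimes A\to\bot,\\[2pt]
\tilde\varphi:\bang A\otimes\bang B\to\bang(A\otimes B), &
\delta:\bang A\to\bang\bang A, & d:\bang A\to\bang A\otimes\bang A,\\[2pt]
\varphi_0:\one\to\bang\one, & \varepsilon:\bang A\to A, & e:\bang A\to\one.
\end{array}
\]
The free classical linear category is the quotient by the defining diagrams of a linear category. In the calculus, twenty-three of these diagrams are rewriting rules and the others form a congruence \cite[\S2]{has21}. The list is not needed here. We use only that each rule is an equation of linear categories, and that the graphs of normal forms have the shape described in \S\ref{graphics}.

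\section{Linear normal functor model}\label{model}

The model $\mathscr M$ is a linear category whose objects are sets \cite{has02}, \cite[\S3]{has21}. As in \cite{has21}, each atomic type is interpreted by an infinite set, whose members are called \emph{atoms}. Further,
\[
\sem\one=\sem\bot=\{*\},\qquad
\sem{A\otimes B}=\sem{A\linpar B}=\sem A\times\sem B,\qquad
\sem{A^*}=\sem A,
\]
and $\sem{\bang A}$ is the set of finite multisets over $\sem A$. We write multisets with braces and their union with $+$.

The interpretation $\sem f$ of $f:A\to B$ is presented by a matrix of cardinals $M_f[a;b]$, where $a\in\sem A$ and $b\in\sem B$. Composition is the matrix product, and both $\otimes$ and $\linpar$ are the Kronecker product. The entry $M_{\bang f}[\alpha;\beta]$ is the coefficient of $\prod_{a\in\alpha}x_a$ in $\prod_{b\in\beta}\sum_a M_f[a;b]\,x_a$.

We keep only the \emph{support}
\[
\supp f=\{(a,b)\mid M_f[a;b]\neq0\}.
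\]
Cardinals do not cancel. Hence the support of a composite is the relational composite of the supports, the support of $f\otimes g$ or $f\linpar g$ is their product, and
\[
\supp\bang f=\bigl\{(\{a_1,\dots,a_n\},\{b_1,\dots,b_n\})\bigm| n\ge0,\ (a_i,b_i)\in\supp f\text{ for all }i\bigr\}.
\]
The supports of the identities, the structural isomorphisms and $\partial$ are the evident bijections. Those of the other generators consist of all pairs of the following forms, with $n\geq0$:
\[
\begin{array}{rlrl}
\tau: & (*,(a,a)) & \gamma: & ((a,a),*)\\[2pt]
\tilde\varphi: & ((\{a_i\}_{i=1}^n,\{b_i\}_{i=1}^n),\{(a_i,b_i)\}_{i=1}^n)\qquad &
\varphi_0: & (*,\{*,\dots,*\})\\[2pt]
\delta: & (\alpha_1+\dots+\alpha_n,\{\alpha_1,\dots,\alpha_n\}) &
\varepsilon: & (\{a\},a)\\[2pt]
d: & (\alpha+\beta,(\alpha,\beta)) & e: & (\emptyset,*).
\end{array}
\]
In other words, $\supp f$ is the interpretation of $f$ in the relational model.

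\section{Graphics}\label{graphics}

We recall the graphs of \cite[\S4]{has21}, which extend those of \cite{bcst}. A graph is drawn from top to bottom and consists of parts joined by typed wires. The graph of $f:A\to B$ has a loose end of type $A$ at the top and one of type $B$ at the bottom. It is convenient to call one port of each part \emph{principal} and the others \emph{auxiliary}.
\[
\begin{array}{l|l|l}
\text{part}&\text{principal port}&\text{auxiliary ports}\\\hline
\text{tensor introduction}&A\otimes B\text{ below}&A,\ B\text{ above}\\
\text{cotensor introduction}&A\linpar B\text{ below}&A,\ B\text{ above}\\
\text{unit, counit introduction}&\one,\ \bot\text{ below}&\text{none}\\
\text{duality introduction}&A^*\text{ below}&A\text{ below}\\
\text{positive gate}&\bang A\text{ below}&A\text{ above}\\
\text{negative gate}&\bang A\text{ above}&A\text{ below}\\
\varepsilon\text{-part}&\bang A\text{ above}&A\text{ below}\\
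\delta\text{-part}&\bang A\text{ above}&\bang\bang A\text{ below}\\
d\text{-part}&\bang A\text{ above}&\bang A,\ \bang A\text{ below (the legs)}\\
e\text{-part}&\bang A\text{ above}&\one\text{ below}
\end{array}
\]
Each introduction has a matching elimination, with above and below exchanged. A unit elimination or a counit introduction is also tied to some wire by a dotted line. A \emph{board} is a region with one positive gate and any number of negative gates on its border. Wires cross the border only at gates, and the auxiliary ports of the gates face inward. Two boards are nested or disjoint. Crossings of wires and the order of gates are immaterial. The $d$-parts are commutative and associative, so a tree of them counts as one multi-duplicator.

A morphism is translated as follows. Composition joins graphs end to end. For $f\otimes g$ and $f\linpar g$, the two graphs are put side by side between an elimination and an introduction. For $\bang f$, the graph of $f$ is enclosed in a board. The generators $\delta,\varepsilon,d,e$ give their own parts, and $\tilde\varphi$ and $\varphi_0$ give boards around a tensor introduction and a unit introduction respectively. The other generators give the graphs that take the source apart and assemble the target.

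The graph $G_f$ of a normal form $f$ results from this translation by $\beta$-contractions and $\eta$-expansions. A $\beta$-contraction deletes an introduction and an elimination whose principal ports are joined, and connects their auxiliary wires. It treats a positive gate above a negative gate likewise, merging the two boards. An $\eta$-expansion replaces a wire of non-atomic type by an elimination and an introduction joined at their auxiliary ports or, for the type $\bang A$, by a board around a wire of type $A$. The graphs of normal forms, as specified in \cite[\S4]{has21}, have the following shape.
\begin{itemize}
\item[(G1)] No wire joins two principal ports.
\item[(G2)] A wire that meets no principal port has an atomic type.
\item[(G3)] No leg of a $d$-part leads to an $e$-part. Each $\delta$-part is followed by a negative gate, and this gate by a $\delta$-part or another negative gate.
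\end{itemize}
Here (G1) says that no $\beta$-redex remains and that no board stands directly above a $\delta$-, $\varepsilon$-, $d$- or $e$-part. Condition (G2) says that the $\eta$-expansions are complete, and (G3) expresses the absence of redexes for rules (1) to (8) of the calculus.

\begin{definition}
Two graphs are \emph{almost equal}, written $G\sim G'$, if erasing their dotted lines makes them equal. For normal forms, $f\sim f'$ means $G_f\sim G_{f'}$.
\end{definition}

\section{Experiments}\label{experiments}

The support can be read from the graph by Girard's method of experiments \cite{gira}.

\begin{definition}
An \emph{experiment} on a graph labels each wire outside the boards by an element of its type. For each outermost board, it also chooses a list $\xi_1,\dots,\xi_n$ $(n\ge0)$ of experiments on the inside. The label at each principal port must be
\begin{itemize}
\item[(i)] the pair of the auxiliary labels at a tensor or cotensor part, $*$ at a unit or counit part, and the auxiliary label at a duality part;
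\item[(ii)] $\{a\}$ at an $\varepsilon$-part with auxiliary label $a$, the union of the members of the auxiliary label at a $\delta$-part, the union of the two auxiliary labels at a $d$-part, and $\emptyset$ at an $e$-part;
\item[(iii)] $\{a_1,\dots,a_n\}$ at a gate, where $a_i$ is the label of its inner wire in $\xi_i$.
\end{itemize}
The \emph{result} of the experiment is the tuple of labels at the loose ends.
\end{definition}

\begin{lemma}\label{results}
For a normal form $f$, the set of results of the experiments on $G_f$ is $\supp f$.
\end{lemma}

\begin{proof}
For the translation before the $\beta$- and $\eta$-steps, this holds for every morphism by induction. Indeed, (i)--(iii) give the supports of the generators listed in \S\ref{model}, joining graphs composes the relations, putting them side by side takes their product, and (iii) gives the formula for $\supp\bang f$.

It remains to see that the steps preserve the set of results. The results of a board depend only on those of its inside, so we may consider a step outside the boards. An $\eta$-expansion merely splits a label into its components, or lists the members of a multiset, and puts it together again. A $\beta$-contraction of the parts in (i) replaces an equation between two labels by the equations between their components.

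Finally, suppose that two boards are merged along a wire. By (iii), the lists chosen for them give this wire the labels $\{a_1,\dots,a_n\}$ and $\{a'_1,\dots,a'_{n'}\}$. These agree exactly when $n=n'$ and $a_i=a'_i$ for all $i$ after a permutation of one list. A permutation changes no label outside the board. Thus two compatible lists combine into one list of experiments on the merged inside, and conversely every such list splits into two compatible ones.
\end{proof}

\section{Nets}\label{nets}

We now rewrite a graph as a tree with boxes. This is a variant of the generic form of \cite{has21} and of the Danos--Regnier syntax for proof-nets \cite{dare}. We fix a source type $A_0$ and a target type $B_0$.

By a \emph{tree} we mean a finite rooted tree in which each node other than the root has a type and a sign, subject to the following rules. The root has a negative child of type $A_0$ and a positive child of type $B_0$. A node of type $A\otimes B$ or $A\linpar B$ has a left child of type $A$ and a right child of type $B$. A node of type $A^*$ has one child of type $A$. A node of type $\bang A$ has any number of unordered children of type $A$. The remaining nodes are leaves. Children inherit the sign, except that it is reversed under a node of type $A^*$. A node of type $\bang A$ is called a \emph{$!$-node} if it is positive and a \emph{$?$-node} if it is negative.

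If an atom of the appropriate type is put on each atomic leaf, every node acquires a \emph{value}. According to its type, this is the atom, $*$, the value of its child, or the pair or multiset of the values of its children. The value of the tree is the pair in $\sem{A_0}\times\sem{B_0}$ formed at the root. A tree with atoms is just the parse tree of its value, so the value determines it up to isomorphism.

\begin{definition}
A \emph{net} is a tree together with a partition of its atomic leaves into pairs of equal type, called \emph{links}, and a set of $!$-nodes, called \emph{boxes}. Each box $b$ has one child and is equipped with a set $C(b)$ of nodes, its \emph{content}. We require the following.
\begin{itemize}
\item[(B1)] $C(b)$ contains the child of $b$ but not $b$, and is closed under children and links. A node outside $C(b)$ with a child in $C(b)$ is either $b$ or a $?$-node.
\item[(B2)] If a box $c$ lies in $C(b)$, then $C(c)\subseteq C(b)$. If neither of two distinct boxes lies in the content of the other, their contents are disjoint.
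\end{itemize}
Isomorphisms of nets preserve all of these data. The number of nodes of $N$ is denoted by $|N|$.
\end{definition}

Let $G$ be the graph of a normal form from $A_0$ to $B_0$. By (G2) and (G3), its negative gates and its $\varepsilon$-, $\delta$-, $d$- and $e$-parts fall into maximal groups of the following two kinds, which we call \emph{fans}. A fan of the first kind is an $e$-part together with the unit elimination below it. A fan of the second kind is a multi-duplicator with at least one leg, understood as a plain wire if there is just one. Each leg continues into a \emph{branch}, which is an $\varepsilon$-part or a sequence
\[
\underbrace{\delta,\ \text{gate},\ \dots,\ \delta,\ \text{gate}}_{j-1\text{ pairs}},\ \text{gate}\qquad(j\ge1)
\]
entering $j$ nested boards. We regard a fan as a single part. Its principal port, of some type $\bang A$, is at the top. Its auxiliary ports, of type $A$, are the ends of its branches.

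The net $N(G)$ has a root, and one node for each end of a wire that is loose or is at an auxiliary port. By (G1) and (G2), an atomic wire carries two nodes and any other wire carries exactly one. A node has the type of its wire, and it is positive if it is the lower end. The children of the root are the loose ends. The two nodes of an atomic wire are linked. The children of any other node are the auxiliary ports of the part at the opposite end of its wire. Each node other than the root has a unique parent, which is the root or has a larger type, so we obtain a tree.

The $!$-nodes of $N(G)$ are the lower ends of the wires leaving positive gates, and thus correspond to the boards. We declare all of them to be boxes. The content of a box consists of the nodes whose wires lie inside its board. Conditions (B1) and (B2) hold because boards are nested or disjoint, and a board is entered only through its positive gate or through a fan.

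\begin{lemma}\label{restore}
If $N(G)\cong N(G')$, then $G\sim G'$.
\end{lemma}

\begin{proof}
The type and sign of a non-atomic node tell which kind of part is at the opposite end of its wire, and its children are the auxiliary ports of that part. The links give the atomic wires, and the contents tell which wires lie in which boards. It remains to recover the inside of the fan at a $?$-node $u$. If $u$ has no children, the fan is of the first kind. Otherwise it has one branch for each child $v$. This branch enters, from the outermost inward, the boards of the boxes $b$ such that $v\in C(b)$ and $u\notin C(b)$, and it is an $\varepsilon$-part if there are none. So the net determines everything but the dotted lines.
\end{proof}

\begin{definition}
Let $b$ be an \emph{outermost} box of a net $N$, that is, one lying in no content. The net $N[b,n]$, obtained by \emph{opening} $b$ with \emph{multiplicity} $n\geq 0$, is formed as follows. We replace $C(b)$ by $n$ disjoint copies, each with its own links and boxes. If the parent of a node of $C(b)$ is outside $C(b)$, all copies of the node keep that parent. The node $b$ remains, now with $n$ children, but ceases to be a box.

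A \emph{run} of $N$ is a sequence of openings that starts from $N$ and ends in a net without boxes. The last net is called an \emph{expansion} of $N$.
\end{definition}

Expansions correspond to the terms of the Taylor expansion of Ehrhard and Regnier \cite{ehre}. We note two immediate properties.
\begin{itemize}
\item[(O1)] Distinct outermost boxes have disjoint contents, so their openings commute.
\item[(O2)] Once a box has been opened, neither it nor its children lie in any content, so its number of children never changes again. Hence, if all $!$-nodes of $N$ are boxes, the steps of a run correspond bijectively to the $!$-nodes of its expansion, and the multiplicities are their numbers of children.
\end{itemize}

For example, consider $\delta:\bang X\to\bang\bang X$ with $X$ atomic. The children of the root are a $?$-node $u$ and a box $b$, and the child of $b$ is a box $c$. The children $x$ of $u$ and $y$ of $c$ are linked. We have $C(c)=\{x,y\}$ and $C(b)=\{c,x,y\}$. Opening $b$ with multiplicity $n$, and the copies of $c$ with multiplicities $k_1,\dots,k_n$, leaves $u$ with $k_1+\dots+k_n$ children. If we put one atom on each link, we obtain a value $(\alpha_1+\dots+\alpha_n,\{\alpha_1,\dots,\alpha_n\})$, as expected.

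\begin{lemma}\label{expansions}
Let $f,f':A_0\to B_0$ be normal forms with $\supp f=\supp f'$. Then $N(G_f)$ and $N(G_{f'})$ have the same expansions up to isomorphism.
\end{lemma}

\begin{proof}
We first show that $\supp f$ is the set of values of the expansions of $N(G_f)$, where linked leaves are given equal atoms.

An experiment on $G_f$ chooses the length of a list for each outermost board, then does the same within each member of each list, and so on. These are exactly the choices of multiplicities that produce an expansion $E$. The nodes of $E$ are the occurrences of the nodes of $N(G_f)$ in the nested experiments. The labels of the atomic wires amount to a choice of an atom for each link of $E$. Every other wire meets exactly one principal port, where (i)--(iii) prescribe its label and impose nothing else. So the multiplicities and the atoms can be chosen freely, and they determine the experiment.

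By induction from the leaves, the label at each node of $E$ is its value. This is immediate except at a fan. There, a gate collects labels from the copies of its board into a multiset, and a $\delta$-part flattens a multiset of multisets. Hence each branch delivers the multiset of the labels at all occurrences of its end, which is a singleton for an $\varepsilon$-part. The multi-duplicator takes the union, and an $e$-part gives $\emptyset$. In either case we get the multiset of the values of the children of the $?$-node. The claim now follows from Lem.~\ref{results}.

Let $E$ be an expansion of $N(G_f)$. Since there are infinitely many atoms of each atomic type, we can give distinct atoms to distinct links. The resulting value lies in $\supp f'$, so it is also a value of an expansion $E'$ of $N(G_{f'})$. Thus $E$ and $E'$ are isomorphic as trees with atoms. Each atom used occurs on exactly two leaves, which must be linked in $E'$ as they are in $E$. Therefore $E\cong E'$ as nets. The other inclusion is symmetric.
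\end{proof}

\section{Confluence}\label{confluence}

It remains to show that a net is determined by its expansions. We begin with a single opening.

\begin{lemma}\label{cancel}
Suppose that $|N|,|N'|<n$. If $N[b,n]\cong N'[b',n]$, then $N\cong N'$.
\end{lemma}

\begin{proof}
We identify the two opened nets and call them $K$. Let $D$ be the set of nodes of $N$ that are outside $C(b)$ and have a child in $C(b)$. In $K$, a node of $D$ has at least $n$ children. Any other node has as many children as its original in $N$, hence fewer than $n$. So $D$ is determined by $K$ and $n$, and $N'$ gives the same set. Moreover $b=b'$, since $b$ is the only $!$-node in $D$.

Call two nodes of $K\setminus D$ adjacent if one is a child of the other, if they are linked, or if one lies in the content of the other. Call the connected components \emph{pieces}. The set $K\setminus D$ consists of $R=N\setminus(C(b)\cup D)$ and the $n$ copies of $C(b)$. By (B1) and (B2), each of these $n+1$ sets is a union of pieces. The same holds for $R'=N'\setminus(C(b')\cup D)$ and the copies of $C(b')$.

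Say that pieces $P$ and $Q$ are \emph{alike} if the identity of $D$ extends to an isomorphism between the structures that $K$ induces on $P\cup D$ and $Q\cup D$. Fix a class of alike pieces. Let it have $r$ members in $R$ and $q$ members in each copy of $C(b)$, and define $r'$ and $q'$ similarly from $N'$. Counting its members in $K$ gives
\[
r+nq=r'+nq',\qquad 0\le r,r'<n.
\]
Hence $r=r'$ and $q=q'$.

We can therefore match the pieces of $R$ with alike pieces of $R'$, and the pieces of one copy of $C(b)$ with alike pieces of one copy of $C(b')$. Together with the identity of $D$, the matching gives a bijection $N\to N'$ that carries $C(b)$ onto $C(b')$. It preserves the rest of the structure, because distinct pieces are unrelated.
\end{proof}

To iterate this lemma, we need runs of two nets whose multiplicities agree step by step and grow quickly. A minimal choice provides them.

\begin{lemma}\label{sort}
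Let $N$ and $N'$ be nets in which all $!$-nodes are boxes, and suppose that they have the same expansions up to isomorphism. Let $S$ be an infinite set of positive integers. Then there are runs of $N$ and $N'$ that have isomorphic expansions and the same sequence of multiplicities $n_1<n_2<\dots<n_m$, all in $S$.
\end{lemma}

\begin{proof}
Call an expansion \emph{heterogeneous} if the numbers of children of its $!$-nodes are distinct members of $S$. One exists: open all outermost boxes with unused members of $S$, which lowers the depth of nesting, and repeat. Among the heterogeneous expansions, choose $E$ with the fewest $!$-nodes. By hypothesis, it is a minimal one for both $N$ and $N'$.

Consider any run of either net that ends in $E$. Suppose that it opens $b$ with multiplicity $n$, and in the next step opens $c$ with multiplicity $k<n$. We claim that $c$ does not lie in any of the $n$ copies of $C(b)$. If it did, we could keep just $k$ of the other $n-1$ copies. That is, we could open $b$ with multiplicity $k$ and omit all later steps that take place within the discarded copies, including the opening of $c$. The remaining steps form a shorter run. Its multiplicities are still distinct members of $S$, since $k$ has passed from $c$ to $b$. By (O2), this contradicts the minimality of $E$.

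So $c$ was already an outermost box before $b$ was opened, and the two steps can be exchanged by (O1). Repeating such exchanges, we obtain a run that ends in $E$ and has increasing multiplicities. By (O2), they are the numbers of children of the $!$-nodes of $E$ in increasing order. This sequence is the same for $N$ and $N'$.
\end{proof}

\begin{theorem}\label{main}
Let $f,f':A_0\to B_0$ be normal forms. If $\sem f=\sem{f'}$, or merely $\supp f=\supp f'$, then $f\sim f'$.
\end{theorem}

\begin{proof}
Put $N_0=N(G_f)$ and $N'_0=N(G_{f'})$. They have the same expansions by Lem.~\ref{expansions}. Take an integer $s>|N_0|,|N'_0|$ and apply Lem.~\ref{sort} with $S=\{s,s^2,s^4,s^8,\dots\}$. We obtain runs
\[
N_j=N_{j-1}[b_j,n_j],\qquad N'_j=N'_{j-1}[b'_j,n_j]\qquad(1\le j\le m)
\]
such that $N_m\cong N'_m$, $s\le n_1$ and $n_j^2\le n_{j+1}$.

We have $|N_{j-1}|<n_j$ for every $j$. Indeed, this holds for $j=1$, and it implies
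\[
|N_j|\le n_j\,|N_{j-1}|<n_j^2\le n_{j+1}.
\]
Likewise $|N'_{j-1}|<n_j$. Applying Lem.~\ref{cancel} for $j=m,m-1,\dots,1$ gives $N_0\cong N'_0$. Hence $f\sim f'$ by Lem.~\ref{restore}.
\end{proof}

Since $\mathscr M$ is a linear category, rewriting and congruence preserve the interpretation. The two consequences drawn in \cite{has21} follow at once.

\begin{corollary}
Any two normal forms of a morphism are almost equal.
\end{corollary}

\begin{corollary}
Morphisms that are equal in the free classical linear category have almost equal normal forms.
\end{corollary}

Combined with the termination theorem of \cite{has20}, this yields the generalized coherence of \cite{has21}: we compare two morphisms up to $\sim$ by normalizing them and comparing their nets. The relation $\sim$ enters only in Lem.~\ref{restore}, because a net does not record the dotted lines. Experiments ignore these lines too, so the finer problem of the units, left open in \cite{has21}, needs a different method.

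\end{document}
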